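\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\newcommand{\Qp}{\mathbb Q_p}
\newcommand{\DA}{D^\alpha}
\newcommand{\PP}{\mathcal P}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator*{\osc}{osc}
\numberwithin{equation}{section}
\newtheorem{lem}{Lemma}
\newtheorem{teo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem*{defin}{Definition}
\begin{document}
\title{Barenblatt Solutions and Sharp Asymptotics\\ for the $p$-Adic Porous Medium Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the regularity and the large time behavior of solutions of the porous medium equation with exponent $m>1$, for the Vladimirov operator and for hierarchical Laplacians on ultrametric spaces. Every integrable initial function, of arbitrary sign, generates a classical solution. There is a unique point source solution of each mass, and it attracts all solutions of that mass. For nonnegative compactly supported data the relative error is at most $CT/t$ for $t\ge CT$, uniformly in space. Here $T$ is an explicit relaxation time, and $C$ depends only on $m$, not on the space or the operator. Over $\Qp^n$ the rate $1/t$ is sharp, and every solution with compactly supported data of nonzero mass equals a time shift of the point source solution up to a relative error $O(t^{-1-\delta})$.
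\end{abstract}

\noindent{\bf Key words: }$p$-adic porous medium equation; Vladimirov operator; hierarchical Laplacian; Barenblatt solution; rate of convergence

\medskip
\noindent{\bf MSC 2020}. Primary: 35K55, 35B40. Secondary: 11S80; 35R11; 35B65.

\section{Introduction}

Linear diffusion over the field $\Qp$ of $p$-adic numbers is governed by Vladimirov's operator $\DA$, $\alpha>0$, and is understood in detail \cite{K2001,VVZ}. The same is true for hierarchical Laplacians on more general ultrametric spaces \cite{BGPW}.

The nonlinear equation
\begin{equation}\label{1.1}
\frac{\partial u}{\partial t}+\DA(\varphi(u))=0,\quad t>0,\ x\in\Qp,
\end{equation}
with the model nonlinearity $\varphi(u)=|u|^{m-1}u$, $m>1$, was introduced by Khrennikov and Kochubei \cite{KK}, in connection with tree-like models of porous media \cite{KOC}. They proved that an integrable initial function generates a unique mild solution. Later papers treat the equation on a ball \cite{K2018}, in several variables \cite{AKK}, and with data in a negative Sobolev space \cite{AKN}. All these results concern existence and uniqueness of generalized solutions. They leave open how the solutions behave.

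Over $\mathbb R^n$, the qualitative theory rests on the Barenblatt solution, which describes the spreading of a point mass and attracts all solutions with the same mass \cite{KV,Va}. For the fractional Laplacian this picture was established by V\'azquez \cite{V2014}; see also \cite{GMP} for measure data, \cite{PQR} for rough kernels, and \cite{VPQR} for regularity. The convergence proofs in \cite{PQR,V2014} use rescaling and compactness, and give no rate.

In this paper we construct the Barenblatt solution $U_M$ of mass $M$ for Eq.~(\ref{1.1}) and find the sharp rate of convergence to it. We allow a hierarchical Laplacian in place of $\DA$, so that there need be no translations or dilations. Our main estimate says that if the initial function is nonnegative, has mass $M$, and is supported in a ball around the source, then
\begin{equation}\label{1.2}
\sup_x\left|\frac{u(t,x)}{U_M(t,x)}-1\right|\le C\,\frac Tt,\quad t\ge CT.
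\end{equation}
The time $T$ is given explicitly in terms of the ball and the mass, and {\it the constant $C$ depends on $m$ alone}. Existence and uniqueness of $U_M$, and convergence to it for all integrable data, are deduced from an estimate of this form.

Our method is as follows. In Section 3 we bound the oscillation of a solution on a ball by a quantity independent of the solution. It follows that mild solutions are classical, even where they change sign. In Section 4 we trap the potential of a solution between the potentials of two time shifts of a reference solution. The use of potentials goes back to Pierre \cite{P} and appears also in \cite{V2014}. Comparison with shifted solutions was used by V\'azquez \cite{V1983}, and Kim and McCann \cite{KM} obtained the rate $1/t$ for Euclidean fast diffusion by comparing Newtonian potentials. The new steps here are an explicit bound for the shift, valid in every geometry, and a passage from potentials to pointwise values by a decomposition of the space into maximal balls. The main theorem is proved in Section 5.

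In Section 6 we return to $\DA$ on $\Qp^n$. We prove two-sided bounds for $U_M$, find the next term of the asymptotics for data of arbitrary sign, and show that the rate in (\ref{1.2}) is optimal. We also treat the general nonlinearities of \cite{KK} that behave like a power at zero. Finally, in Section 7 we show that, at least for large $p$, the normalized maximum of a solution oscillates in $\log t$ and has no limit.

\section{Preliminaries}

{\it 2.1. Hierarchical Laplacians} \cite{BGPW}.

Let $X$ be an ultrametric space whose closed balls are compact. Fix $p>1$ and call $B_k(x)=\{y:\ d(x,y)\le p^k\}$, $k\in\mathbb Z$, a ball of rank $k$. Two balls are either disjoint or nested. We assume that every ball of rank $k$ contains at least two balls of rank $k-1$. Let $dx$ be a Radon measure without atoms, write $|B|$ for the measure of $B$, and assume that
$$
\mu_k=\inf_x|B_k(x)|>0,\quad k\in\mathbb Z.
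$$
All functions are real. The {\it mass} of $f$ is $\int_Xf\,dx$, and $(E_kf)(x)$ is the mean of $f$ over $B_k(x)$. If $f\in L^q(X)$, $q<\infty$, then $E_kf\to f$ in $L^q$ as $k\to-\infty$.

Let $a_k>0$ be such that $\lambda_k=\sum_{j\ge k}a_j$ is finite and tends to infinity as $k\to-\infty$. The hierarchical Laplacian is the operator
$$
Lz=\sum_{k\in\mathbb Z}a_k(z-E_kz).
$$
We consider it on the Banach space $\PP$ of all $z\in C_0(X)$ with finite norm $\|z\|_\infty+\sum_ka_k\|z-E_kz\|_\infty$. If $z\in\PP$ has a negative global minimum at $x$, then $Lz(x)<0$. In particular, $L$ is injective on $\PP$.

The main example is $X=\Qp^n$, with the norm $|x|_p=\max_i|x_i|_p$ and the normalized Haar measure. There $E_k$ is the Fourier multiplier by the indicator of $\{|\xi|_p\le p^{-k}\}$. For $\lambda_k=p^{\alpha(1-k)}$ the symbol of $L$ is therefore $|\xi|_p^\alpha$, that is $L=\DA$.

For each $k$ we split the operator:
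\begin{equation}\label{2.1}
L=L_k+\lambda_k-H_k,\qquad L_k=\sum_{j<k}a_j(I-E_j),\quad H_k=\sum_{j\ge k}a_jE_j.
\end{equation}
On a ball $B$ of rank $k$, the function $H_kz$ is constant. The function $L_kz$ has zero mean on $B$, is nonnegative at a maximum point of $z|_B$, and is nonpositive at a minimum point. Averaging (\ref{2.1}) gives
\begin{equation}\label{2.2}
E_kLz=\lambda_kE_kz-H_kz=\lambda_{k+1}E_kz-H_{k+1}z.
\end{equation}

Fix a point $o\in X$ and put
$$
B_k=B_k(o),\qquad \Sigma_k=B_k\setminus B_{k-1},\qquad J_k=\sum_{j\ge k}\frac{a_j}{|B_j|}\le\frac{\lambda_k}{|B_k|}.
$$
If $z$ is constant on the sphere $\Sigma_k$, then $L_kz=0$ on $\Sigma_k$. For $z\ge0$,
\begin{equation}\label{2.3}
J_k\int_{B_k}z\,dx\le H_kz\le J_k\|z\|_1\quad\text{on }B_k.
\end{equation}

\bigskip
{\it 2.2. The Nonlinear Semigroup} \cite{Ba,KK}.

We study the equation
\begin{equation}\label{2.4}
u_t+L\varphi(u)=0.
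\end{equation}
For the moment, let $\varphi$ be continuous and strictly increasing, with $|\varphi(s)|\le C|s|^m$. Denote by $F_l\subset\PP$ the closed subspace of $L^1(X)$ consisting of functions constant on balls of rank $l$. The operator $L$ is bounded on $F_l$, with norm at most $2\lambda_l$, and is symmetric and nonnegative for the $L^2$ inner product.

If $f,g\in F_l$ and $\psi=\varphi(f)-\varphi(g)$, then $\int_{\{f>g\}}E_k\psi\,dx\le\int_{\{f>g\}}\psi\,dx$. Hence
$$
\int_{\{f>g\}}L\psi\,dx\ge0,\qquad\int_XL\psi\,dx=0.
$$
Thus $L\varphi$ is a continuous accretive map of $F_l$ into itself. Such a map of a Banach space generates a unique global $C^1$ flow \cite{M}; for the power nonlinearity, Picard's theorem suffices. These flows extend by density to a strongly continuous contraction semigroup $S(t)$ on $L^1(X)$, which preserves order and mass. Taking for $g$ a positive constant in the above inequality, and arguing symmetrically from below, we get $\|S(t)f\|_\infty\le\|f\|_\infty$. The flows in $F_l$ are strong solutions, so on $\Qp$ the function $S(t)f$ is the mild solution of \cite{KK}.

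The map $L\varphi$ preserves the class of functions constant on every $\Sigma_k$, $k>N$. Hence so does $S(t)$. This applies in particular to data supported in $B_N$.

From now on, except in Section 6.3,
$$
\varphi(s)=|s|^{m-1}s,\quad m>1.
$$
We will use the elementary inequalities
\begin{equation}\label{2.5}
|\varphi(r)-\varphi(s)|\ge2^{1-m}|r-s|^m,\qquad|\varphi(r)-\varphi(s)|\ge\tfrac12\max(|r|,|s|)^{m-1}|r-s|.
\end{equation}
In Sections 3--5, the letters $C,c$ denote positive constants depending only on $m$.

\begin{defin}
A solution on $(t_0,\infty)$ is a function $u\in C((t_0,\infty);L^1(X))$, bounded on compact time intervals, such that $(E_lu)_t+LE_l\varphi(u)=0$ for all $l$. A point source solution of mass $M$ is a solution on $(0,\infty)$ of mass $M$ such that $\sup_t\|u(t)\|_1<\infty$ and, for every $k$, $\int_{X\setminus B_k}|u(t)|\,dx\to0$ as $t\to0$.
\end{defin}

On $\Qp^n$ this is the equation in the sense of distributions. No sign condition is imposed.

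\section{Regularity of Solutions}

{\it 3.1. A Universal Estimate.} Put
$$
\eta_k(t)=\big((m-1)\lambda_kt\big)^{-1/(m-1)},\quad\text{so that}\quad\eta_k'=-\lambda_k\eta_k^m,\quad\eta_k(+0)=\infty.
$$

\begin{prop}
Let $f\in L^1(X)$, $u=S(t)f$. Then $u\in C((0,\infty);C_0(X))$, and for every $k$ and every ball $B$ of rank $k$,
\begin{equation}\label{3.1}
\osc_Bu(t)\le2\eta_k(t),\qquad\|u(t)\|_\infty\le\mu_k^{-1}\|f\|_1+2\eta_k(t).
\end{equation}
\end{prop}

{\it Proof}. Let first $f\in F_l$, and put $\omega(t)=\osc_Bu(t)$. Subtract the equations at a maximum point and a minimum point of $u(t)|_B$. The term $H_k\varphi(u)$ in (\ref{2.1}) cancels, and for almost all $t$
\begin{equation}\label{3.2}
\omega'\le-\lambda_k\big[\varphi(\max_Bu)-\varphi(\min_Bu)\big].
\end{equation}
By (\ref{2.5}), $(\omega/2)'\le-\lambda_k(\omega/2)^m$. Hence $\omega\le2\eta_k$, and both inequalities follow.

For general $f$, put $u_l=S(t)E_lf$. Then, for every $k$,
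$$
\|u_l(t)-u_{l'}(t)\|_\infty\le\mu_k^{-1}\|E_lf-E_{l'}f\|_1+4\eta_k(t).
$$
Therefore $u_l\to u$ uniformly on $[s,\infty)\times X$ for each $s>0$. $\qquad\blacksquare$

\medskip
On $\Qp^n$ the first inequality reads
$$
|u(t,x)-u(t,y)|\le2\left(\frac{|x-y|_p^\alpha}{(m-1)p^\alpha t}\right)^{1/(m-1)}.
$$
It cannot be improved. Indeed, if $B',B''$ are distinct balls of rank $k-1$ in one ball of rank $k$, then $\eta_k(t+t_0)(\one_{B'}-\one_{B''})$ is a solution for every $t_0>0$.

\bigskip
{\it 3.2. Classical Solutions.}

\begin{prop}
Let $f\in L^1(X)$, $u=S(t)f$. Then $u\in C^1((0,\infty);C_0(X))$, $\varphi(u)\in C((0,\infty);\PP)$, and Eq.~(\ref{2.4}) holds at every point. If $f$ is bounded, then
$$
\|u_t(t)\|_\infty\le C\|f\|_\infty/t.
$$
Every solution $u$ on $(t_0,\infty)$ satisfies $u(t)=S(t-s)u(s)$ for $t>s>t_0$.
\end{prop}

{\it Proof}. Let $0\ne f\in F_l$ and $A=\|f\|_\infty$. Fix $t_1$, and let $\Lambda$ be the larger of $A$ and $\sup_{t\le t_1}t\|u_t\|_\infty$. Take $t\le t_1$ and a ball $B$ of rank $k$, and put $b=\max_B|u(t)|\le\Lambda$.

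For $t-tb/(4\Lambda)\le s\le t$ we have $\max_B|u(s)|\ge b/2$. On this interval (\ref{3.2}) and (\ref{2.5}) give $\omega'\le-c\lambda_kb^{m-1}\omega$. Consequently
$$
\osc_B\varphi(u(t))\le mb^{m-1}\cdot2\eta_k(t/2)\exp(-c\lambda_ktb^m/\Lambda).
$$
Maximizing in $b$, we find
\begin{equation}\label{3.3}
\osc_B\varphi(u(t))\le C\Lambda^{1-1/m}(\lambda_kt)^{-1-\kappa},\qquad\kappa=\frac1{m(m-1)}.
\end{equation}

Let $\lambda_*=A^{1-m}/t$. The terms of the series $L\varphi(u)$ with $\lambda_k\le\lambda_*$ contribute at most $2A^m\lambda_*=2A/t$. For the others we use (\ref{3.3}). Since $a_k=\lambda_k-\lambda_{k+1}$,
$$
\sum_{\lambda_k>\lambda_*}a_k\lambda_k^{-1-\kappa}\le\int_0^\infty\max(\lambda,\lambda_*)^{-1-\kappa}\,d\lambda=C\lambda_*^{-\kappa}.
$$
Thus $\Lambda\le2A+C\Lambda^{1-1/m}A^{1/m}$, whence $\Lambda\le CA$.

For general $f$, apply this to $u_l=S(t)E_lf$ from a positive time on. By (\ref{3.1}) and (\ref{3.3}), the series $L\varphi(u_l)$ has a summable majorant independent of $l$ and $x$, locally uniformly in $t>0$. We may therefore pass to the limit, which proves the regularity assertions. The bound for $u_t$ passes to the limit as well.

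Finally, let $u$ be a solution and $\tilde u=S(t-s)u(s)$. Put $\psi=\varphi(u)-\varphi(\tilde u)$ and $Z(t)=\int_s^t\psi\,dt'$. Then $E_l(u-\tilde u)=-LE_lZ$, so that
$$
\int_s^t\big(E_l(u-\tilde u),E_l\psi\big)_{L^2}\,dt'=-\tfrac12\big(LE_lZ(t),E_lZ(t)\big)_{L^2}\le0.
$$
Letting $l\to-\infty$ we get $u=\tilde u$. (This is Oleinik's argument; see \cite{Va}.) $\qquad\blacksquare$

\section{Comparison of Potentials}

{\it 4.1. An Order Relation.} If $g-f=Lz$ with $z\in\PP$, we call $z$ the {\it potential} of $g-f$. It is unique. We write $f\preceq g$ if the potential of $g-f$ exists and is nonnegative. For a solution $u$, the potential of $u(t_1)-u(t_2)$ is $\int_{t_1}^{t_2}\varphi(u)\,dt$.

\begin{lem}
Let $u,w$ be solutions, and let $t_0$ be an interior time, or the initial time if the data are in $F_l$. If $w(t_0)-u(t_0)$ has a potential, then $w(t)-u(t)$ has a potential $z(t)$ for $t\ge t_0$, and $z_t=\varphi(u)-\varphi(w)$. If $u(t_0)\preceq w(t_0)$, then $u(t)\preceq w(t)$ for $t\ge t_0$.
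\end{lem}

{\it Proof}. Take $z(t)=z(t_0)+\int_{t_0}^t(\varphi(u)-\varphi(w))\,ds$. Suppose that $z(t_0)\ge0$ and that $z$ has a negative minimum on $[t_0,t_1]\times X$. At that point $z_t\le0$ and $w-u=Lz<0$. But $w<u$ implies $z_t>0$, a contradiction. $\qquad\blacksquare$

\medskip
For a mass $M>0$, define the {\it relaxation time} of the ball $B_N$ by
\begin{equation}\label{4.1}
T_N=\frac1{\lambda_N}\left(\frac{\lambda_N}{MJ_N}\right)^{m-1},\qquad\text{and put}\quad\tau_N=\frac{3^{m-1}m}{m-1}\,T_N.
\end{equation}
The ratio $J_N/\lambda_N$ is a weighted mean of the numbers $1/|B_j|$, $j\ge N$, and it increases as $N$ decreases. Hence $T_N\to0$ as $N\to-\infty$.

\begin{prop}
Let $f,g\in F_l$ be nonnegative functions of mass $M$ supported in $B_N$. Then $S(t+\tau_N)f\preceq S(t)g$ for all $t\ge0$.
\end{prop}

{\it Proof}. By Lemma 1 it suffices to take $t=0$. Write $u=S(t)f$, and drop the index $N$ from $B,\lambda,\eta,T,\tau$. Let $H(t)$ be the value of $H_Nu^m$ on $B$, and let $G(t)=\int_0^tH\,ds$. We first show that
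\begin{equation}\label{4.2}
\max_Bu(\tau)\le G(\tau).
\end{equation}

Let $y$ solve $y'=H-\lambda y^m$, $y(0)=0$. Then $y\ge0$ and $G=y+I$, where $I(t)=\lambda\int_0^ty^m\,ds$. By (\ref{2.1}), $(\max_Bu)'\le H-\lambda(\max_Bu)^m$. So $d=\max_Bu-y$ satisfies $d'\le-\lambda d^m$ wherever it is positive, and
\begin{equation}\label{4.3}
\max_Bu\le y+\eta\le G+\eta.
\end{equation}
Integrating the equation over $(0,t)\times B$ and using (\ref{4.3}), we get
$$
\lambda\int_0^t\!\!\int_Bu^m\,dx\,ds=M-\int_Bu(t)\,dx+|B|G(t)\ge M-|B|\eta(t).
$$

Put $h=MJ_N/\lambda\le M/|B|$. By (\ref{2.3}), the last inequality yields $G(t)\ge h-\eta(t)$. At the time $t_1=3^{m-1}T/(m-1)$ we have $\eta(t_1)=h/3$, so $G\ge2h/3$ on $[t_1,\tau]$. If we had $I(\tau)<h/3$, then $y>h/3$ on this interval, and
$$
I(\tau)\ge\lambda(\tau-t_1)(h/3)^m=h/3,
$$
a contradiction. Thus $I(\tau)\ge h/3\ge\eta(\tau)$, and the first inequality in (\ref{4.3}) gives (\ref{4.2}).

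Since $L(E_{k-1}-E_k)=\lambda_k(E_{k-1}-E_k)$ and $E_N(g-f)=0$, the finite sum
$$
z_0=\sum_{k\le N}\lambda_k^{-1}(E_{k-1}-E_k)(g-f)
$$
is the potential of $g-f$. It vanishes outside $B$, and $H_Nz_0=0$. So the potential $Z=z_0+\int_0^\tau u^m\,dt$ of $g-u(\tau)$ is nonnegative outside $B$. At a negative minimum $x\in B$ of $Z$, (\ref{2.1}) would give
$$
-u(\tau,x)\le LZ(x)<-H_NZ(x)=-G(\tau),
$$
contrary to (\ref{4.2}). $\qquad\blacksquare$

\bigskip
{\it 4.2. Reference Solutions.} Let $W^N(t)=S(t)\big(M|B_N|^{-1}\one_{B_N}\big)$.

\begin{lem}
For $t>0$, the function $W=W^N$ is positive and constant on spheres, its value on $\Sigma_k$ is nonincreasing in $k$, and
\begin{equation}\label{4.4}
-\frac W{(m-1)t}\le W_t\le\frac Wt.
\end{equation}
\end{lem}

{\it Proof}. The function $W(t)$ is constant on $B_N$ and on the spheres. For $k\ge N$, let $w_k$ be its value on $\Sigma_k$, let $v_k$ be the mean of $W^m$ over $B_k$, and let $h_k=\sum_{j\ge k}a_jv_j>0$. Then $w_k'=h_k-\lambda_kw_k^m$. Hence $w_k>0$ for $t>0$, and
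$$
(w_k-w_{k+1})'=-\lambda_{k+1}(w_k^m-w_{k+1}^m)+a_k(v_k-w_k^m).
$$
If $w_N\ge\dots\ge w_k$ for all $t$, the last term is nonnegative, and so $w_k\ge w_{k+1}$. Monotonicity in $k$ follows by induction.

Now (\ref{2.2}) shows that $\int_{B_j}W_t\,dx=|B_j|(h_j-\lambda_jv_j)\le0$ for $j\ge N$. The function $W^{m-1}\one_{B_k}$ is a combination of the $\one_{B_j}$, $N\le j\le k$, with nonnegative coefficients. Therefore $v_k'\le0$, and $h_k$ is nonincreasing in $t$. For $b>1$, the function $y(t)=b^{-1}w_k(bt)$ then satisfies $y'\le h_k-\lambda_ky^m$ and $y(0)\le w_k(0)$. Thus $y\le w_k$, which gives the upper bound in (\ref{4.4}).

The lower bound is the B\'enilan--Crandall inequality \cite{BC}. It follows from $bW(b^{m-1}t)=S(t)(bW(0))\ge W(t)$ for $b>1$. $\qquad\blacksquare$

\bigskip
{\it 4.3. From Potentials to Pointwise Bounds.}

\begin{prop}
Let $W$ be a positive solution on $(0,\infty)$ satisfying (\ref{4.4}), and let $u$ be a solution on $(t_0/2,\infty)$, $t_0>0$. Assume that, for some $N$, both are constant on each $\Sigma_k$, $k>N$. Let $\varepsilon(t)=A(t_0/t)^\gamma$, where $A\ge1$ and $0<\gamma\le2$. If for $t\ge t_0$ the function $u(t)-W(t)$ has a potential $z$ with $|z|\le t\varepsilon(t)W^m$, then
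$$
|u-W|\le C\varepsilon(t)W,\quad t\ge t_0.
$$
\end{prop}

{\it Proof}. Write $V=W^m$ and $\beta=\max(1,1/(m-1))$, so that $|W_t|\le\beta W/t$. Let $K\ge2$ be a number depending only on $m$, to be chosen at the end. Within this proof, $C$ and $c$ do not depend on $K$.

{\it Decomposition of the space.} At a time $t\ge t_0$, call a ball $Q$ of rank $k$ {\it high} if $\min_QW\ge K\eta_k(t)$. Every point lies in a high ball. The ranks of high balls are bounded above, locally uniformly in $t$. So the maximal high balls form a partition of $X$.

Let $Q$ be one of them, of rank $k$. By (\ref{3.1}), $\max_QW\le2\min_QW$. The ball of rank $k+1$ containing $Q$ is not high, so $W\le(K+2)\eta_{k+1}$ on it, again by (\ref{3.1}). Thus, on $Q$,
$$
\lambda_kW^{m-1}\ge\frac{K^{m-1}}{(m-1)t},\qquad\lambda_{k+1}W^{m-1}\le\frac{(K+2)^{m-1}}{(m-1)t}.
$$
Using (\ref{2.2}) for $V$ and for $z$, we obtain on $Q$
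\begin{gather}
H_kV=\lambda_kE_kV+E_kW_t\ge\Big(\frac{K^{m-1}}{m-1}-\beta\Big)\frac{E_kW}t,\label{4.5}\\
\begin{split}
|E_k(u-W)|&\le t\varepsilon\,(\lambda_{k+1}E_kV+H_{k+1}V)\\
&=t\varepsilon\,(2\lambda_{k+1}E_kV+E_kW_t)\le C_K\,\varepsilon E_kW,
\end{split}\label{4.6}
\end{gather}
where $C_K$ depends only on $m$ and $K$.

{\it The first contact.} At the time $t_0$ we have $\osc_Qu\le2\eta_k(t_0/2)\le C\min_QW$. Together with (\ref{4.6}) and $\varepsilon(t_0)\ge1$, this shows that
\begin{equation}\label{4.7}
|u-W|<\rho W,\qquad\rho(t)=C_K'\varepsilon(t),
\end{equation}
at $t=t_0$, for a suitable $C_K'\ge2C_K$. We claim that (\ref{4.7}) holds for all $t\ge t_0$.

On a bounded time interval, (\ref{4.7}) holds outside a fixed compact set. Indeed, a maximal high ball far from $o$ lies in a sphere on which $u$ and $W$ are constant, and then (\ref{4.6}) is a pointwise bound. So if the claim fails, there is a first time $t>t_0$ at which $u=bW$ at some point $x$, where $b=1+e\rho$ and $e=\pm1$.

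At this time the functions
$$
d=e(bW-u),\qquad D=e\big(\varphi(b)V-\varphi(u)\big)
$$
are nonnegative on $X$ and vanish at $x$. At the point $x$, the equations for $u$ and $W$ give
$$
0\ge d_t=\rho'W+e\big(b-\varphi(b)\big)W_t-LD.
$$
Let $k$ be the rank of the maximal high ball containing $x$. Since $-LD(x)\ge H_kD(x)$ and $|b-\varphi(b)|\le(m+1)\rho(1+\rho)^{m-1}$, we get
\begin{equation}\label{4.8}
H_kD(x)\le C\rho(1+\rho)^{m-1}W(t,x)/t.
\end{equation}

On the other hand, let $\langle\cdot\rangle$ denote the mean over any maximal high ball. By (\ref{4.6}), $\langle d\rangle\ge\rho\langle W\rangle/2$. By (\ref{2.5}), $D\ge2^{1-m}d^m$ and $D\ge\frac12|b|^{m-1}W^{m-1}d$. Also $W$ varies on the ball by a factor of at most 2, and $\max(\rho,|b|)\ge(1+\rho)/3$. With Jensen's inequality, these facts give
$$
\langle D\rangle\ge c\rho(1+\rho)^{m-1}\langle V\rangle.
$$
Each $B_j(x)$, $j\ge k$, is a union of maximal high balls. Hence $H_kD(x)\ge c\rho(1+\rho)^{m-1}H_kV(x)$. In view of (\ref{4.5}), this contradicts (\ref{4.8}) if $K$ is large enough. $\qquad\blacksquare$

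\section{The Barenblatt Solution: the Main Result}

\begin{teo}
Let $m>1$, and let $X$, $L$, $o$ be as in Section 2.1.

{\rm(i)} For each $M\in\mathbb R$ there is exactly one point source solution $U_M$ of mass $M$. We have $U_0=0$ and $U_M(t)=MU_1(|M|^{m-1}t)$ for $M\ne0$. For $M>0$, the function $U_M$ has all the properties listed in Lemma 2.

{\rm(ii)} If $f\in L^1(X)$ is nonnegative, has mass $M>0$ and is supported in $B_N$, then
$$
\sup_{x\in X}\left|\frac{(S(t)f)(x)}{U_M(t,x)}-1\right|\le C\,\frac{T_N}t\quad\text{for }t\ge CT_N,
$$
where $T_N$ is given by (\ref{4.1}) and $C$ depends only on $m$.

{\rm(iii)} For every $f\in L^1(X)$ of mass $M\in\mathbb R$, $\|S(t)f-U_M(t)\|_1\to0$ as $t\to\infty$.
\end{teo}

{\it Proof}. Let $f$ be as in (ii), $u=S(t)f$, $W=W^N$. Suppose first that $f\in F_l$. Applying Proposition 3 twice, we get
$$
W(t+\tau_N)\preceq u(t)\preceq W(t-\tau_N),\quad t\ge\tau_N.
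$$
So the potential $z$ of $u(t)-W(t)$ lies between $-\int_t^{t+\tau_N}W^m\,ds$ and $\int_{t-\tau_N}^tW^m\,ds$. By (\ref{4.4}), $|z|\le C\tau_NW(t)^m$ for $t\ge2\tau_N$. Proposition 4 with $\gamma=1$ and $t_0=2\tau_N$ yields
\begin{equation}\label{5.1}
|u-W^N|\le CT_Nt^{-1}W^N,\quad t\ge2\tau_N.
\end{equation}
Approximating $f$ by $E_lf$, we remove the assumption $f\in F_l$.

{\it Construction of $U_M$, $M>0$.} We may take $u=W^{N'}$, $N'<N$, in (\ref{5.1}). Since $T_N\to0$, it follows with (\ref{3.1}) that $W^N$ converges in $L^1\cap L^\infty$ as $N\to-\infty$, uniformly for $t\ge s>0$. The limit $U_M$ is a solution of mass $M$, and satisfies (\ref{5.1}) in place of $u$ for every $N$. Hence it is positive and has the properties in Lemma 2. Combining (\ref{5.1}) for $u$ and for $U_M$ gives (ii).

The scaling in $M$ and monotonicity in $M$ are inherited from $W^N$. With $U_0=0$, we have in particular $\|U_M(t)-U_{M'}(t)\|_1=|M-M'|$ for $M,M'\ge0$. For $M<0$ we put $U_M=-U_{-M}$.

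Let us check the initial condition. Put $Y=\int_0^t(W^N)^m\,ds$. For each $r$,
\begin{equation}\label{5.2}
\int_XY\,L\one_{B_r}\,dx=\int_{B_r}\big(W^N(0)-W^N(t)\big)\,dx\le M.
\end{equation}
The function $L\one_{B_r}$ lies in $[-\lambda_r,0]$ outside $B_r$. On $B_r$ it equals $\nu_r=\sum_{j\ge r}a_j(1-|B_r|/|B_j|)$. Since there are no atoms, $\nu_r\to\infty$ as $r\to-\infty$. By Lemma 2, $W^N\le M/|B_r|$ outside $B_r$. Therefore
$$
\|Y\|_1\le M/\nu_r+(1+\lambda_r/\nu_r)M^m|B_r|^{1-m}t.
$$
As $r$ is arbitrary, $\|Y\|_1\to0$ as $t\to0$, uniformly in $N$. For $k\ge N$, the identity in (\ref{5.2}) gives $\int_{X\setminus B_k}W^N(t)\,dx\le\lambda_k\|Y\|_1$. So $U_M$ is a point source solution.

{\it Convergence.} Let $f\ge0$ have mass $M>0$ and arbitrary support. Moving into $B_N$ the mass that lies outside it, we deduce from (ii) and the contraction property that
\begin{equation}\label{5.3}
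\|S(t)f-U_M(t)\|_1\le CM\frac{T_N}t+2\int_{X\setminus B_N}f\,dx
\end{equation}
for all $N$ and all $t>0$. This proves (iii) for $f\ge0$.

Now let $u$ be any solution on $(0,\infty)$. By symmetry we may assume that its mass $M$ is nonnegative. The masses $M_\pm(t)$ of its positive and negative parts $u_\pm(t)$ are nonincreasing, and $M_+-M_-=M$. For $t>s$ we have $u_\pm(t)\le S(t-s)u_\pm(s)$, and the difference has mass $M_\pm(s)-M_\pm(t)$. Since $\min(u_+,u_-)=0$,
\begin{equation}\label{5.4}
\int_X\min\big(S(t-s)u_+(s),\,S(t-s)u_-(s)\big)\,dx\le2\big(M_-(s)-M_-(t)\big).
\end{equation}
As $t\to\infty$, the left-hand side tends to $M_-(s)$, by the nonnegative case and the inequality $U_{M_-(s)}\le U_{M_+(s)}$. Letting then $s\to\infty$, we get $M_-(\infty)=0$. By (\ref{4.4}), $\|U_M(t-s)-U_M(t)\|_1\to0$ as $t\to\infty$. Hence
$$
\limsup_{t\to\infty}\|u(t)-U_M(t)\|_1\le2M_-(s)
$$
for every $s$, which proves (iii).

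{\it Uniqueness.} Let $u$ be a point source solution of mass $M\ge0$. The limits $M_\pm^0=M_\pm(+0)$ are finite. Apply (\ref{5.3}) to $u_\pm(s)$, and let first $s\to0$ and then $N\to-\infty$. We find that $S(t-s)u_\pm(s)\to U_{M_\pm^0}(t)$ in $L^1$ as $s\to0$. Now (\ref{5.4}) gives $M_-^0\le2(M_-^0-M_-(t))$, and letting $t\to0$ we get $M_-^0=0$. Thus $u\ge0$ and $u(t)=\lim_{s\to0}S(t-s)u(s)=U_M(t)$. $\qquad\blacksquare$

\section{The Vladimirov Operator: Sharp Asymptotics}

{\it 6.1. The Shape of the Barenblatt Solution.} From now on $X=\Qp^n$, $L=\DA$, $o=0$, and
$$
\theta=\frac1{n(m-1)+\alpha},\qquad U=U_1,\qquad V=U^m.
$$
Constants, including those implied by the sign $\asymp$ of a two-sided estimate, may depend on $p,n,\alpha,m$. We have $J_k\asymp p^{-k(n+\alpha)}$ and $T_N\asymp M^{1-m}p^{N/\theta}$.

Let $u=S(t)f$. Taking $p^k\asymp t^\theta$ in (\ref{3.1}), we obtain
\begin{equation}\label{6.1}
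\|u(t)\|_\infty\le C_ft^{-n\theta},\qquad\|\varphi(u(t))\|_1\le C_ft^{\alpha\theta-1},
\end{equation}
where $C_f$ depends also on $\|f\|_1$. If $f$ is supported in $B_N$, then on $\Sigma_k$, $k>N$,
\begin{equation}\label{6.2}
u_t+\lambda_k\varphi(u)=H_k\varphi(u),\qquad u(+0)=0.
\end{equation}
With (\ref{2.3}) and (\ref{6.1}), this implies
\begin{equation}\label{6.3}
|u(t,x)|\le C_ft^{\alpha\theta}|x|_p^{-n-\alpha},\quad|x|_p>p^N.
\end{equation}
These three formulas hold also for $U$, with any $N$.

\begin{prop}
We have $U(t,x)=p^nU(p^{1/\theta}t,p^{-1}x)$ and
\begin{equation}\label{6.4}
U(t,x)\asymp t^{\alpha\theta}\big(t^\theta+|x|_p\big)^{-n-\alpha}.
\end{equation}
There is a constant $R$ such that $U_t\ge cU/t$ for $|x|_p\ge Rt^\theta$.
\end{prop}

{\it Proof}. The identity follows from uniqueness, and the upper bound from (\ref{6.1}) and (\ref{6.3}). By (\ref{6.3}), half of the mass lies in $\{|x|_p\le R_0t^\theta\}$ for a suitable $R_0\ge1$. H\"older's inequality and (\ref{2.3}) then give
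$$
U_t+\lambda_kU^m=H_kV\ge ct^{\alpha\theta-1}|x|_p^{-n-\alpha},\quad|x|_p=p^k\ge R_0t^\theta.
$$
Here $U_t\le U/t$ and $\lambda_kU^m\le C(t^\theta/|x|_p)^\alpha U/t$. This proves the lower bound in (\ref{6.4}) for such $x$, and also the last assertion. For smaller $|x|_p$, use the monotonicity of $U$ in $|x|_p$. $\qquad\blacksquare$

\bigskip
{\it 6.2. The Time Shift.} We need a Harnack type inequality for potentials.

\begin{lem}
Let $u,w$ be solutions with values between $K^{-1}U$ and $KU$ on $[t,2t]\times X$. Suppose that $u(t)\preceq w(t)$, and let $\zeta(s)$ be the potential of $w(s)-u(s)$. If $r$ is the least integer with $p^r\ge t^\theta$, then
$$
\zeta(2t,x)\ge c_K\,V(2t,x)\,t^{-\alpha\theta}\int_t^{2t}\!\!\int_{B_r}\zeta\,dy\,ds,\quad x\in X.
$$
\end{lem}

{\it Proof}. By Lemma 1, $\zeta\ge0$ and $\zeta_s=-qL\zeta$, where $q$ is a difference quotient of $\varphi$. By (\ref{6.4}), $q\asymp U(2t,x)^{m-1}$ on $[t,2t]\times B_r(x)$, with constants depending on $K$. In particular $q\lambda_r\le C_K/t$.

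Let $y(s)$ be the minimum of $\zeta(s)$ over $B_r(x)$. By (\ref{2.1}), almost everywhere
$$
y'\ge c_KU(2t,x)^{m-1}H_r\zeta(x)-C_Ky/t.
$$
If $p^k=\max(p^r,|x|_p)$, then $H_r\zeta(x)\ge J_k\int_{B_r}\zeta\,dy$ and $J_k\asymp t^{-\alpha\theta}U(2t,x)$. It remains to integrate over $[t,2t]$. $\qquad\blacksquare$

\begin{teo}
There is $\delta=\delta(p,n,\alpha,m)>0$ with the following property. For every compactly supported $f\in L^1(\Qp^n)$ of mass $M\ne0$, there is a unique $\tau=\tau(f)\in\mathbb R$ such that
\begin{equation}\label{6.5}
\sup_x\left|\frac{(S(t)f)(x)}{U_M(t+\tau,x)}-1\right|=O(t^{-1-\delta}),\quad t\to\infty.
\end{equation}
If $\tau(f)\ne0$, then $t\|S(t)f-U_M(t)\|_1$ stays between two positive constants for large $t$. There are nonnegative locally constant compactly supported $f$ with $\tau(f)\ne0$.
\end{teo}

{\it Proof}. By symmetry and scaling we may take $M=1$. Let $f$ be supported in $B_N$, and let $u=S(t)f$, $v=\varphi(u)$.

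{\it Step 1: $u/U\to1$ uniformly.} By (\ref{3.1}),
$$
\|u-U\|_\infty\le p^{-nk}\|u-U\|_1+4\eta_k(t).
$$
Taking $p^k$ comparable to a small multiple of $t^\theta$ and using Theorem 1(iii), we get
\begin{equation}\label{6.6}
\|u(t)-U(t)\|_\infty=o(t^{-n\theta}).
\end{equation}
This settles the region $|x|_p\le t^\theta$. On $\Sigma_k$, $k>N$, we subtract the equations (\ref{6.2}) for $u$ and $U$ and obtain
$$
|u-U|\le J_k\int_0^t\|v-V\|_1\,ds\le C_fJ_k\int_0^ts^{\alpha\theta-1}\|u-U\|_1\,ds=J_k\cdot o(t^{\alpha\theta}).
$$
This settles the region $|x|_p>t^\theta$. Fix $t_1>0$ such that $U/2\le u\le2U$ for $t\ge t_1$.

{\it Step 2: trapping between two shifts.} Put
$$
z=\sum_{k\le N}\lambda_k^{-1}(E_{k-1}-E_k)\big(u(t_1)-U(t_1)\big)-\int_0^{t_1}E_N(v-V)\,ds.
$$
The $k$-th term of the series is supported in $B_N$ and bounded by $4\eta_k(t_1)/\lambda_k$. As $k\to-\infty$, the numbers $\eta_k(t_1)$ decay geometrically, so the sum is in $\PP$. The integral is in $F_N$ by (\ref{6.1}). Since $E_N(u-U)\to0$ as $t\to0$, we have $Lz=u(t_1)-U(t_1)$. By (\ref{6.3}) and (\ref{6.4}), $|z|\le AV(t_1)$ for some $A$.

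For $\sigma>0$, the potential of $u(t_1)-U(t_1+\sigma)$ is $\zeta=z+\int_{t_1}^{t_1+\sigma}V\,ds$. By (\ref{6.4}), $V(s,x)\ge cV(t_1,x)$ if $s\ge t_1$ and $|x|_p\ge s^\theta$. Hence, for all $\sigma\ge A/c$, we have $\zeta\ge0$ outside a ball independent of $\sigma$. On that ball $L\zeta\ge0$ for large $\sigma$, because $u(t_1)>0$ and $\|U(t)\|_\infty\to0$. So $\zeta$ has no negative minimum, and $U(t_1+\sigma)\preceq u(t_1)$.

The same argument for $-z+\int_{t_1}^{t_1+\sigma}v\,ds$ gives $u(t_1+\sigma)\preceq U(t_1)$ for large $\sigma$. By Lemma 1,
\begin{equation}\label{6.7}
U(t+\tau_+)\preceq u(t)\preceq U(t+\tau_-)
\end{equation}
for $t\ge t_1+\sigma$, with $\tau_\pm=\pm\sigma$.

{\it Step 3: the two shifts merge.} Suppose that (\ref{6.7}) holds at a time $t\ge2(t_1+\sigma)$, with $-\sigma\le\tau_-\le\tau_+\le\sigma$, and let $\ell=\tau_+-\tau_-$. For $s\ge t$, let $\zeta_-(s)$ and $\zeta_+(s)$ be the potentials of $U(s+\tau_-)-u(s)$ and $u(s)-U(s+\tau_+)$. They are nonnegative, and
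$$
\zeta_-+\zeta_+=\int_{s+\tau_-}^{s+\tau_+}V\,ds'\asymp\ell V(s).
$$
With $r$ as in Lemma 3, $\int_t^{2t}\!\int_{B_r}V\,dy\,ds\asymp t^{\alpha\theta}$. By that lemma, at least one of $\zeta_\pm(2t)$ is bounded below by $c\ell V(2t)$ on all of $X$.

It follows that at the time $2t$ we may either increase $\tau_-$ or decrease $\tau_+$ by $c_1\ell$ and retain (\ref{6.7}). Here $c_1\in(0,1/2]$ depends only on $p,n,\alpha,m$. Iterating, we obtain nested intervals $[\tau_-(t),\tau_+(t)]$ of length $O(t^{-\delta})$ for which (\ref{6.7}) holds, where $2^{-\delta}=1-c_1$. Let $\tau$ be their common point.

The potential of $u(t-\tau)-U(t)$ is $O(t^{-\delta})V(t)$, uniformly in $x$. Proposition 4 with $\gamma=1+\delta$ proves (\ref{6.5}).

By Proposition 5, $U_t\ge cU/t$ on a region that carries a fixed portion of the mass. Together with (\ref{4.4}), this gives $\|U(t+\tau)-U(t+\tau')\|_1\asymp|\tau-\tau'|/t$ for large $t$. The uniqueness of $\tau$ and the assertion about the $L^1$ norm follow.

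{\it Step 4: the shift is not always zero.} Let $g=\one_{B_0}$, $W=S(t)g$, and
$$
f_k=g+\varepsilon L\big(p^{-nk}\one_{B_k}-\one_{B_0}\big),\quad k\ge1,\qquad\varepsilon=\min\Big(\lambda_0^{-1},\int_0^1W(s,0)^m\,ds\Big).
$$
The function $f_k$ is locally constant, supported in $B_k$, and of mass 1. It is nonnegative, since $L\one_{B_k}\ge0$ on $B_k$ and $L\one_{B_0}\le\lambda_0\one_{B_0}$.

Let $u=S(t)f_k$, and let $\zeta(s)$ be the potential of $u(s)-W(s+1)$. Then
$$
\zeta(0)=\int_0^1W^m\,ds+\varepsilon\big(p^{-nk}\one_{B_k}-\one_{B_0}\big)\ge\varepsilon p^{-nk}\one_{B_k},
$$
so $\zeta\ge0$ at all times. The functions $u,W,\zeta$ are constant on $\Sigma_k$, and $u,W\le1/|\Sigma_k|$ there. Hence $\zeta_s\ge-Cp^{-k/\theta}\zeta$ on $\Sigma_k$.

Take $t=C_0p^{k/\theta}$, with $C_0\ge1$ independent of $k$. By Theorem 1(ii), if $C_0$ is large, then $u$ and $W$ lie between $U/2$ and $2U$ from the time $t$ on. Since $\zeta\ge cp^{-nk}$ on $[0,2t]\times\Sigma_k$, Lemma 3 gives $\zeta(2t)\ge ct^{1-\alpha\theta}V(2t)$. Therefore
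$$
W(s+1-\sigma_k)\preceq u(s)\quad\text{for }s\ge2t,\qquad\sigma_k=c't^{1-\alpha\theta}\asymp p^{kn(m-1)}.
$$
The relation $U(s_1)\preceq U(s_2)$ forces $s_1\ge s_2$. Using (\ref{6.7}) for $u$ and for $W$, with the shrinking intervals of Step 3, we conclude that $\tau(f_k)\le\tau(g)+1-\sigma_k$. Thus $\tau(f_k)\to-\infty$. $\qquad\blacksquare$

\bigskip
{\it 6.3. Other Nonlinearities.} The same Barenblatt solution governs every equation of the class considered in \cite{KK} that has a power degeneracy at zero.

\begin{prop}
Let $\varphi$ be continuous and strictly increasing, with $|\varphi(s)|\le C|s|^m$ and $\varphi(s)\sim|s|^{m-1}s$ as $s\to0$. Let $S_\varphi$ be its semigroup. Then $\|S_\varphi(t)f-U_M(t)\|_1\to0$ as $t\to\infty$, for every $f\in L^1(\Qp^n)$ of mass $M$.
\end{prop}

{\it Proof}. The reduction to nonnegative data by means of (\ref{5.4}) uses only contraction and the preservation of order and mass. It applies here, with $-\varphi(-s)$ as the nonlinearity for negative parts. By density we may thus assume that $f\ge0$ is locally constant and supported in $B_N$, and that $M>0$. In this proof constants may depend on $f$ and $\varphi$.

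The function $u=S_\varphi(t)f$ is bounded, so $\varphi(u)\asymp u^m$. By (\ref{2.1}), $y=\max_Xu$ satisfies $y'\le-\lambda_ky^{m-1}(cy-Cp^{-nk})$ for every $k$. Choosing $p^{-nk}$ comparable to a small multiple of $y$, we get $y'\le-cy^{m+\alpha/n}$. Hence (\ref{6.1}) and (\ref{6.3}) hold for $u$.

The function $u_j(t,x)=p^{nj}u(p^{j/\theta}t,p^{-j}x)$ obeys the same bounds, with $N-j$ in place of $N$. It solves the equation with nonlinearity $\varphi_j(\xi)=p^{njm}\varphi(p^{-nj}\xi)$. Fix $s\in(0,1/2)$. For $0\le\xi\le Cs^{-n\theta}$ we have $|\varphi_j(\xi)-\xi^m|\le\varepsilon_j\xi$, where $\varepsilon_j\to0$.

If $j\ge N-l$, then $E_lu_j(s)=u_j(s)$ outside $B_l$, so these two functions differ in $L^1$ by at most $Cs^{-n\theta}p^{nl}$. By accretivity, the flows $S_{\varphi_j}$ and $S$ started from $E_lu_j(s)$ differ after time $t$ by at most $2\lambda_l\varepsilon_jMt$. Letting $j\to\infty$ and then $l\to-\infty$, we see that $\|u_j(t)-S(t-s)u_j(s)\|_1\to0$ uniformly for $1\le t\le p^{1/\theta}$.

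Now (\ref{5.3}), (\ref{6.3}) and (\ref{4.4}) give, for every $r$,
$$
\limsup_{j\to\infty}\ \sup_{1\le t\le p^{1/\theta}}\|u_j(t)-U_M(t)\|_1\le C\big(p^{r/\theta}+s^{\alpha\theta}p^{-r\alpha}+s\big).
$$
Let $s\to0$ and then $r\to-\infty$. The self-similarity of $U_M$ completes the proof. $\qquad\blacksquare$

\section{Logarithmic Oscillations: an Example}

Over $\mathbb R^n$, the quantity $t^{n\theta}\|u(t)\|_\infty$ has a limit \cite{V2014}. Over $\Qp^n$, Proposition 5 says only that $\Psi(t)=t^{n\theta}U(t,0)$ is periodic in $\log t$. The proof of (\ref{6.6}) applies to every $f\in L^1$ of mass 1, so that
$$
t^{n\theta}\|S(t)f\|_\infty-\Psi(t)\longrightarrow0,\quad t\to\infty.
$$
We show that $\Psi$ can be nonconstant. For the linear heat kernel, such oscillations are studied in \cite{BCW}.

At the time $t=((m-1)p^\alpha)^{-1}$ we have $\eta_0(t)=1$, and (\ref{3.1}) gives $U(t,0)\le3$. Hence
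$$
\min\Psi\le3\big((m-1)p^\alpha\big)^{-n\theta}.
$$
Next, let $\Psi_*=\max\Psi$ and $y(t)=\int_{B_0}U(t)\,dx$. Since $\lambda_1=1$, (\ref{2.2}) gives $y'\ge-\Psi_*^{m-1}t^{\alpha\theta-1}y$. As $y(+0)=1$, we find
$$
\Psi_*\ge y(1)\ge\exp\big(-\Psi_*^{m-1}/(\alpha\theta)\big),
$$
and so $\Psi_*\ge e^{-1/(\alpha\theta)}$. Altogether,
$$
\frac{\max\Psi}{\min\Psi}\ge\frac13\,e^{-1/(\alpha\theta)}\big((m-1)p^\alpha\big)^{n\theta}.
$$
For fixed $n,\alpha,m$, the right-hand side tends to infinity with $p$. Thus for all sufficiently large primes, $t^{n\theta}\|u(t)\|_\infty$ fails to converge for every solution of nonzero mass. We have not proved that $\Psi$ is nonconstant for all values of the parameters.

\end{document}
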